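\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\XN}{\mathcal{X}_N}

\begin{document}

\title[A short proof of the quantitative hydrodynamic limit]{A short proof of the quantitative hydrodynamic limit of the Kawasaki dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the rate $N^{-2/3}$ obtained by Dizdar, Menz, Otto and Wu for the hydrodynamic limit of the one-dimensional Kawasaki dynamics with a non-convex potential. A moving average of the spins is compared directly with the nonlinear heat equation. The main error in this comparison is estimated by one integration by parts, along a vector field built from the Stein kernel of the single-site measure. The proof needs no mesoscopic dynamics, coarse-grained Hamiltonian, logarithmic Sobolev inequality or local central limit theorem. The resulting bound is uniform in time.
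\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A hydrodynamic limit says that a large random lattice system, observed on long scales of space and time, follows a deterministic partial differential equation. A quantitative hydrodynamic limit also says how large the error is for a system of $N$ sites. This article concerns the Kawasaki dynamics of real-valued spins on a periodic one-dimensional lattice, for which the limit is a nonlinear heat equation.

The qualitative theory goes back to Fritz~\cite{Fri89}, to Guo, Papanicolaou and Varadhan~\cite{GPV88}, and to Yau~\cite{Yau91}. Grunewald, Otto, Villani and Westdickenberg~\cite{GOVW09} introduced the two-scale approach, which passes through an auxiliary dynamics on a mesoscopic scale. Dizdar, Menz, Otto and Wu~\cite{DMOW18a} refined it by projecting onto quadratic splines, and bounded the mean square $H^{-1}$ error by a multiple of $N^{-2/3}$ (see~\cite{DMOW24} for the journal version). Their proof rests on three theorems from~\cite{DMOW18b}: the strict convexity of a coarse-grained Hamiltonian, the convergence of its gradient, and a uniform logarithmic Sobolev inequality for conditioned Gibbs measures. These in turn rely on a multivariate local central limit theorem. A different method was announced by Menegaki and Mouhot~\cite{MM22} and developed for the zero-range process in~\cite{MMM24}. For the Kawasaki dynamics it leads to a different statement, namely the rate $N^{-1/8}$ in a time-averaged Wasserstein distance for $C^3$ initial profiles.

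In this article we reprove the theorem of~\cite{DMOW18a} without any of these tools. There are two steps. The first is static: on a block of $K$ spins, the average of the microscopic force $\psi'$ is close to the macroscopic force $\varphi'$ evaluated at the mean spin. We show that the difference, multiplied by a positive weight, is an explicit divergence with respect to the Gibbs measure, up to an error of order $1/K$. One integration by parts then bounds it in mean square. The second step is dynamic. A moving average commutes with the discrete Laplacian, so the moving average of the spins almost solves the nonlinear heat equation, and this equation is contractive in $H^{-1}$. No energy estimate for the macroscopic solution is needed. The final error term depends neither on the time horizon nor on the macroscopic initial profile.

Several ideas are taken from earlier work. Differentiating an $H^{-1}$ distance along the dynamics is the $H^{-1}$ method of~\cite{CY92,FS97}. Using convexity after averaging, and paying for the error with the entropy dissipation, is the scheme of~\cite{GOVW09,DMOW18a}. The moment bound in Lemma~\ref{l_apriori} appears in~\cite{GOVW09}, and the block size $K\approx N^{2/3}$ in~\cite{DMOW18a}. The static step is a quantitative form of the one-block estimate of~\cite{GPV88}. Explicit integrations by parts have served as a substitute for spectral gap or logarithmic Sobolev inequalities in~\cite{GJS17,JM18}, for polynomial observables. The kernel in Lemma~\ref{l_stein} is due to Stein~\cite{Ste86}. What appears to be new is the identity of Lemma~\ref{l_identity}, in which this kernel is evaluated at the empirical mean of a block, and its combination with the moving average.

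\section*{Notations and conventions}

\begin{itemize}
\item Constants $C$ and $\lambda$ are positive and depend only on the number $L$ in~\eqref{e_psi}. The value of $C$ may vary, and $\alpha\lesssim\beta$ means $\alpha\le C\beta$.
\item Lattice indices are taken modulo $N$, and $e_1,\dots,e_N$ is the standard basis of $\R^N$. The symbols $x\cdot y$ and $|x|$ refer to the Euclidean structure.
\item A vector $x\in\R^N$ is also regarded as the step function on $\T=\R/\mathbb{Z}$ with value $x_i$ on $[\frac{i-1}{N},\frac iN)$. Thus $|x|_{L^2}^2=|x|^2/N$.
\item Functions of one variable act on vectors componentwise.
\end{itemize}

\section{Setting and main result: The hydrodynamic limit with a rate}\label{s_setting}

Let $N\ge2$. The Hamiltonian is $H(x)=\sum_{i=1}^N\psi(x_i)$, where
\begin{equation}\label{e_psi}
\psi(z)=\tfrac12z^2+az+\delta\psi(z),\qquad \|\delta\psi\|_{L^\infty}\le L,\qquad \|\delta\psi''\|_{L^\infty}\le L,
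\end{equation}
with $a\in\R$ and $\delta\psi\in C^2(\R)$. Taylor's formula with increment $2$ gives $\|\delta\psi'\|_{L^\infty}\le 2L$. Define the matrix $A$ by $(Ax)_i=N^2(2x_i-x_{i-1}-x_{i+1})$, or equivalently by
\begin{equation}\label{e_A}
A=\sum_{j=1}^N b_j\otimes b_j,\qquad b_j:=N(e_{j+1}-e_j).
\end{equation}
The Kawasaki dynamics solves
\begin{equation}\label{e_sde}
dX_t=-A\psi'(X_t)\,dt+\sqrt{2A}\,dB_t,
\end{equation}
where $B_t$ is a standard Brownian motion in $\R^N$ and $\psi'(x)=\nabla H(x)$. The mean spin is conserved. Shifting all spins by a constant preserves~\eqref{e_psi}, up to an additive constant and a change of $a$. As in~\cite{DMOW18a}, we therefore work on
\[
\XN:=\Big\{x\in\R^N:\ \sum_{i=1}^Nx_i=0\Big\}.
\]
The Gibbs measure $\mu$ is the probability measure on $\XN$ with Lebesgue density proportional to $e^{-H}$. For a probability density $f$ with respect to $\mu$ we write $\Ent(f):=\int f\log f\,d\mu$.

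We next introduce the norm in which the error is measured, and the limit equation.

\begin{definition}[$H^{-1}$ norm]
For $\xi\in L^2(\T)$ with mean zero, set $|\xi|_{H^{-1}}:=|w|_{L^2}$, where $w$ is the primitive of $\xi$ with mean zero.
\end{definition}

Any other primitive has a larger $L^2$ norm. In particular, $|\xi|_{H^{-1}}\le|\xi|_{L^2}$.

\begin{definition}[Macroscopic dynamics]\label{d_macro}
Let
\[
\psi^*(\sigma):=\log\int_\R e^{\sigma z-\psi(z)}\,dz,\qquad \varphi(m):=\sup_{\sigma\in\R}\{\sigma m-\psi^*(\sigma)\}.
\]
A weak solution of $\partial_t\zeta=\partial_\theta^2\varphi'(\zeta)$ on $[0,T]\times\T$ is a function $\zeta$ with spatial mean zero such that $\zeta,\varphi'(\zeta)\in L^\infty_t(L^2_\theta)$, $\partial_t\zeta\in L^2_t(H^{-1}_\theta)$, and
\begin{equation}\label{e_weak}
\langle\xi,\partial_t\zeta\rangle_{H^{-1}}=-\langle\xi,\varphi'(\zeta)\rangle_{L^2}
\end{equation}
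for all $\xi\in L^2(\T)$ with mean zero and almost every $t$.
\end{definition}

Since $L^2(\T)$ is separable, the exceptional set of times can be chosen independently of $\xi$. We use the representative of $\zeta$ that is absolutely continuous in time with values in $H^{-1}$.

\begin{theorem}[Quantitative hydrodynamic limit]\label{t_main}
Assume~\eqref{e_psi}. Let $X_t$ solve~\eqref{e_sde} with an initial law $f_0\mu$ that satisfies
\[
\Ent(f_0)\le C_{\Ent}N,
\]
and let $\zeta$ be a weak solution in the sense of Definition~\ref{d_macro}. There are constants $C,\lambda>0$, depending only on $L$, such that for all $t\in[0,T]$
\begin{equation}\label{e_main}
\E|X_t-\zeta(t)|_{H^{-1}}^2\le Ce^{-\lambda t}\,\E|X_0-\zeta(0)|_{H^{-1}}^2+C\,\frac{1+C_{\Ent}}{N^{2/3}}.
\end{equation}
\end{theorem}

\begin{remark}
Under the same hypotheses, the main theorem of~\cite{DMOW18a} states that
\begin{align*}
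\sup_{0\le t\le T}\E|X_t-\zeta(t)|_{H^{-1}}^2&\le C\,\E|X_0-\zeta(0)|_{H^{-1}}^2\\
&\quad+\frac{C}{N^{2/3}}\big[T+C_{\Ent}+|\zeta(0)|_{L^2}^2+1\big].
\end{align*}
This follows at once from~\eqref{e_main}, which shows that the terms $T$ and $|\zeta(0)|_{L^2}^2$ can be dropped.
\end{remark}

\section{Proof of Theorem~\ref{t_main}: The moving average}\label{s_main_proof}

In this section we state the ingredients of the proof and combine them. Fix an integer $K$ with $1\le K<N$. It need not divide $N$.

\begin{definition}[Moving average]
The operator $P:\R^N\to\R^N$ is given by
\[
(Px)_i:=\frac1K\sum_{k=0}^{K-1}x_{i+k}.
\]
\end{definition}

The operator $P$ is an average of translations by amounts $h\in[0,K/N]$. Hence it preserves $\XN$ and commutes with $A$. For $x\in\XN$, the difference $x(\cdot+h)-x$ has the primitive $\int_0^hx(\cdot+s)\,ds$, whose $L^2$ norm is at most $h|x|_{L^2}$. Therefore
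\begin{equation}\label{e_x_Px}
|x-Px|_{H^{-1}}\le\frac KN|x|_{L^2}.
\end{equation}

The first ingredient involves the Fisher information
\[
I(f):=\int\frac{\nabla f\cdot A\nabla f}{f}\,d\mu=\sum_{j=1}^N\int\frac{(b_j\cdot\nabla f)^2}{f}\,d\mu.
\]
As usual, $\nabla f/\sqrt f$ stands for $2\nabla\sqrt f$, and $I(f)=\infty$ unless $\sqrt f\in H^1(\mu)$.

\begin{theorem}[One-block estimate]\label{t_block}
Every probability density $f$ with respect to $\mu$ satisfies
\[
\int|P\psi'(x)-\varphi'(Px)|_{L^2}^2\,f\,d\mu\lesssim\frac1K+\frac{K^2}{N^3}\,I(f).
\]
\end{theorem}

Theorem~\ref{t_block} is proved in Section~\ref{s_block}. The second ingredient shows that the quantity it bounds controls the distance between $PX_t$ and $\zeta(t)$.

\begin{theorem}[Comparison with the macroscopic dynamics]\label{t_comparison}
In the setting of Theorem~\ref{t_main}, the function $F(t):=\E|PX_t-\zeta(t)|_{H^{-1}}^2$ is absolutely continuous, and for almost every $t$
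\[
F'(t)+\lambda F(t)\lesssim\E|P\psi'(X_t)-\varphi'(PX_t)|_{L^2}^2+\frac{1+\E|X_t|_{L^2}^2}{K}.
\]
\end{theorem}

Theorem~\ref{t_comparison} is proved in Section~\ref{s_comparison}. The last ingredient consists of two standard consequences of the entropy bound, whose proof is recalled in Section~\ref{s_apriori}.

\begin{lemma}[A priori bounds]\label{l_apriori}
In the setting of Theorem~\ref{t_main}, the law $f_t\mu$ of $X_t$ satisfies
\[
\int_0^\infty I(f_t)\,dt\le C_{\Ent}N\qquad\text{and}\qquad\sup_{t\ge0}\E|X_t|_{L^2}^2\lesssim1+C_{\Ent}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t_main}]
Theorem~\ref{t_comparison}, Theorem~\ref{t_block} and the moment bound of Lemma~\ref{l_apriori} give
\[
F'(t)+\lambda F(t)\lesssim\frac{1+C_{\Ent}}{K}+\frac{K^2}{N^3}\,I(f_t).
\]
We multiply by $e^{\lambda t}$, integrate, and use the first bound of Lemma~\ref{l_apriori}:
\[
F(t)\le e^{-\lambda t}F(0)+C(1+C_{\Ent})\Big(\frac1K+\frac{K^2}{N^2}\Big).
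\]
By~\eqref{e_x_Px} and the moment bound, $\E|X_s-PX_s|_{H^{-1}}^2\lesssim(1+C_{\Ent})K^2/N^2$ for every $s$. The triangle inequality at the times $0$ and $t$, together with the choice $K=\lfloor N^{2/3}\rfloor$, now gives~\eqref{e_main}.
\end{proof}

\section{Proof of Theorem~\ref{t_block}: The one-block estimate}\label{s_block}

The argument uses one fact about a single spin, which is proved in Section~\ref{s_stein}.

\begin{lemma}[Stein kernel]\label{l_stein}
There is $\lambda>0$, depending only on $L$, with the following properties. The function $\varphi$ is smooth, and for all $m,z\in\R$
\begin{equation}\label{e_phi}
\lambda\le\varphi''(m)\le\frac1\lambda,\qquad|\psi'(z)-\varphi'(m)-(z-m)|\le4L.
\end{equation}
Moreover, there is a $C^1$ function $(m,z)\mapsto\tau_m(z)$ such that, with $\tau_m':=\partial_z\tau_m$,
\begin{gather}
\tau_m(z)\big(\psi'(z)-\varphi'(m)\big)-\tau_m'(z)=z-m,\label{e_stein}\\
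\lambda\le\tau_m(z)\le\frac1\lambda,\qquad|\tau_m'(z)|\lesssim1.\label{e_tau}
\end{gather}
\end{lemma}

The point of~\eqref{e_stein} is that its right hand side sums to zero over a block if $m$ is the mean spin of that block. Consider the block $\{1,\dots,K\}$. For $x\in\R^N$ and a function $g$ of one variable, write
\[
\overline{g}:=\frac1K\sum_{i=1}^Kg(x_i),\qquad m=m(x):=\frac1K\sum_{i=1}^Kx_i.
\]
We have to estimate
\[
W(x):=\overline{\psi'}-\varphi'(m),
\]
which is the first component of $P\psi'(x)-\varphi'(Px)$. To this end, define a vector field $V$ on $\R^N$ by
\[
V(x):=\sum_{i=1}^K\big(\tau_m(x_i)-\overline{\tau_m}\big)e_i.
\]
It takes values in $\XN$, so its divergence within $\XN$ agrees with its divergence in $\R^N$.

\begin{lemma}[Divergence identity]\label{l_identity}
At every point $x$,
\begin{equation}\label{e_identity}
K\,\overline{\tau_m}\,W=\Div V-V\cdot\nabla H+\overline{\tau_m'}.
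\end{equation}
\end{lemma}

\begin{proof}
For $1\le i\le K$ the chain rule gives
\[
\partial_iV_i=\Big(1-\frac1K\Big)\tau_m'(x_i)+\frac1K\Big(\partial_m\tau_m(x_i)-\overline{\partial_m\tau_m}\Big).
\]
The last bracket sums to zero over $i$, so $\Div V=(K-1)\overline{\tau_m'}$. Summing~\eqref{e_stein} over $z=x_1,\dots,x_K$ gives
\[
\sum_{i=1}^K\tau_m(x_i)\psi'(x_i)=K\,\overline{\tau_m}\,\varphi'(m)+K\,\overline{\tau_m'}.
\]
Subtracting $K\,\overline{\tau_m}\;\overline{\psi'}$ from both sides, we find $V\cdot\nabla H=K\,\overline{\tau_m'}-K\,\overline{\tau_m}\,W$. The two formulas combine to~\eqref{e_identity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_block}]
We may assume $I(f)<\infty$, so that $\nabla f=2\sqrt f\,\nabla\sqrt f\in L^1(\mu)$. We first collect some pointwise bounds. By~\eqref{e_tau} we have $|V_i|\le1/\lambda$. Averaging the second estimate in~\eqref{e_phi} over the block gives $|W|\le4L$. Since $V\cdot\nabla m=0$,
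\[
|V\cdot\nabla W|=\Big|\frac1K\sum_{i=1}^KV_i\,\psi''(x_i)\Big|\lesssim1.
\]
Summation by parts gives $V=-\frac1N\sum_{j=1}^{K-1}(V_1+\dots+V_j)\,b_j$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{e_Vf}
(V\cdot\nabla f)^2\lesssim\frac{K^3}{N^2}\sum_{j=1}^{K-1}(b_j\cdot\nabla f)^2.
\end{equation}

By these bounds and~\eqref{e_identity}, the vector field $Wfe^{-H}V$ and its divergence are integrable on $\XN$. The divergence therefore has integral zero, that is,
\[
\int(\Div V-V\cdot\nabla H)\,Wf\,d\mu=-\int V\cdot\nabla(Wf)\,d\mu.
\]
We multiply~\eqref{e_identity} by $Wf$ and integrate. Using $\overline{\tau_m}\ge\lambda$ and then Young's inequality, we obtain
\begin{align*}
\lambda K\int W^2f\,d\mu
&\le\int\big(\overline{\tau_m'}\,W-V\cdot\nabla W\big)f\,d\mu-\int W\,V\cdot\nabla f\,d\mu\\
&\le C+\frac{\lambda K}{2}\int W^2f\,d\mu+\frac1{2\lambda K}\int\frac{(V\cdot\nabla f)^2}{f}\,d\mu.
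\end{align*}
We absorb the middle term and insert~\eqref{e_Vf}:
\[
\int W^2f\,d\mu\lesssim\frac1K+\frac{K}{N^2}\sum_{j=1}^{K-1}\int\frac{(b_j\cdot\nabla f)^2}{f}\,d\mu.
\]
The corresponding estimate holds for each of the $N$ translates of the block, and every index $j$ occurs in $K-1$ of these estimates. Their average is the assertion.
\end{proof}

\section{Proof of Theorem~\ref{t_comparison}: Comparison with the macroscopic dynamics}\label{s_comparison}

Since $P$ commutes with $A$, the moving average satisfies
\begin{equation}\label{e_PX}
dPX_t=-AP\psi'(X_t)\,dt+P\sqrt{2A}\,dB_t.
\end{equation}
This differs from the macroscopic equation in three ways: $P\psi'(X_t)$ stands in place of $\varphi'(PX_t)$, $A$ stands in place of $-\partial_\theta^2$, and there is noise. The first difference is the subject of Theorem~\ref{t_block}. The next lemma deals with the other two. For $g\in\R^N$ set
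\[
Sg(\theta):=\int_{-1}^1(1-|s|)\,g\Big(\theta+\frac sN\Big)\,ds.
\]

\begin{lemma}\label{l_average}
Let $g,v\in\R^N$ and let $\xi\in L^2(\T)$ have mean zero. Then
\begin{align}
\langle\xi,Ag\rangle_{H^{-1}}&=\langle\xi,Sg\rangle_{L^2},\label{e_AS}\\
|SPv-Pv|_{L^2}&\le\frac2K|v|_{L^2},\label{e_SP}\\
\sum_{j=1}^N|Pb_j|_{H^{-1}}^2&\le\frac2K.\label{e_noise}
\end{align}
\end{lemma}

\begin{proof}
Argument for~\eqref{e_AS}: The operator $S$ is the convolution with $N(1-N|\theta|)_+$, whose second derivative is $N^2(\delta_{1/N}-2\delta_0+\delta_{-1/N})$. Hence $Ag=-(Sg)''$. If $w$ is the primitive of $\xi$ with mean zero, then $\langle\xi,Ag\rangle_{H^{-1}}=-\langle w,(Sg)'\rangle_{L^2}=\langle\xi,Sg\rangle_{L^2}$.

Argument for~\eqref{e_SP}: For the step function $g=Pv$ and $|s|\le1$,
\[
\big|g(\cdot+\tfrac sN)-g\big|_{L^2}\le\big|g(\cdot+\tfrac1N)-g\big|_{L^2}=\frac1K\big|v(\cdot+\tfrac KN)-v\big|_{L^2}\le\frac2K|v|_{L^2}.
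\]
It remains to average over $s$ with the weight $1-|s|$.

Argument for~\eqref{e_noise}: We have $Pb_j=\frac NK(e_{j+1}-e_{j+1-K})$. This step function has a primitive that is bounded by $\frac1K$ and vanishes outside an interval of length $\frac{K+1}N$. Hence $|Pb_j|_{H^{-1}}^2\le\frac{2}{KN}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_comparison}]
The function $|Px-\zeta(t)|_{H^{-1}}^2$ is a quadratic polynomial in $x$ whose coefficients are absolutely continuous in $t$. So It\^o's formula applies, and its stochastic integral has mean zero by the moment bound of Lemma~\ref{l_apriori}. Thus $F$ is absolutely continuous. With $\xi:=PX_t-\zeta(t)$, equations~\eqref{e_PX} and~\eqref{e_A} give
\[
\frac12F'=-\E\big\langle\xi,AP\psi'(X_t)+\partial_t\zeta\big\rangle_{H^{-1}}+\sum_{j=1}^N|Pb_j|_{H^{-1}}^2.
\]
Set $R:=SP\psi'(X_t)-\varphi'(PX_t)$. By~\eqref{e_AS}, \eqref{e_weak} and~\eqref{e_noise},
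\begin{align*}
\frac12F'&\le-\E\big\langle\xi,\varphi'(PX_t)-\varphi'(\zeta)\big\rangle_{L^2}-\E\langle\xi,R\rangle_{L^2}+\frac2K\\
&\le-\frac\lambda2\,\E|\xi|_{L^2}^2+\frac1{2\lambda}\,\E|R|_{L^2}^2+\frac2K,
\end{align*}
where the second line uses $\varphi''\ge\lambda$ and Young's inequality. Both $S$ and $P$ fix constants, so~\eqref{e_SP} with $v=\psi'(X_t)-a$ gives
\[
|R|_{L^2}\le|P\psi'(X_t)-\varphi'(PX_t)|_{L^2}+\frac2K\big(|X_t|_{L^2}+2L\big).
\]
Since $\E|\xi|_{L^2}^2\ge F$, the assertion follows.
\end{proof}

\section{Auxiliary results}

\subsection{The Stein kernel}\label{s_stein}

\begin{proof}[Proof of Lemma~\ref{l_stein}]
The function $\psi^*$ is smooth. Its first two derivatives at $\sigma$ are the mean and the variance of the probability density $q_\sigma(z):=e^{\sigma z-\psi(z)-\psi^*(\sigma)}$. From $\int(\psi'-\sigma)q_\sigma\,dz=-\int q_\sigma'\,dz=0$ we get
\begin{equation}\label{e_sigma}
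\sigma=(\psi^*)'(\sigma)+a+\int\delta\psi'\,q_\sigma\,dz.
\end{equation}
So $(\psi^*)'$ has a positive derivative and stays at a bounded distance from the identity. It is therefore a diffeomorphism of $\R$, and by Legendre duality its inverse is $\varphi'$. Hence $\varphi$ is smooth, and $p_m:=q_{\varphi'(m)}$ has mean $m$ and variance $1/\varphi''(m)$. By~\eqref{e_sigma},
\[
r_m(z):=\psi'(z)-\varphi'(m)-(z-m)=\delta\psi'(z)-\int\delta\psi'(y)\,p_m(y)\,dy.
\]
Thus $|r_m|\le4L$, which is the second estimate in~\eqref{e_phi}.

Argument for~\eqref{e_stein}: We define $\tau_m$ by
\begin{equation}\label{e_def_tau}
\tau_m(z)\,p_m(z)=\int_z^\infty(y-m)\,p_m(y)\,dy=\int_{-\infty}^z(m-y)\,p_m(y)\,dy.
\end{equation}
The two integrals agree because $p_m$ has mean $m$. The Gaussian decay of $p_m$ allows differentiation under the integral, so $\tau$ is $C^1$ in $(m,z)$. Differentiating in $z$ gives $(\tau_mp_m)'=-(z-m)p_m$. This is~\eqref{e_stein}, since $p_m'/p_m=\varphi'(m)-\psi'$.

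Argument for~\eqref{e_tau}: Fix $m$ and $z$, and let $u:=|z-m|$. If $z\ge m$, we put $y=z+s$ in the first integral of~\eqref{e_def_tau}. Otherwise we put $y=z-s$ in the second. Since $-(\log p_m)'(y)=y-m+r_m(y)$, in both cases
\[
\tau_m(z)=\int_0^\infty(u+s)\,e^{-us-s^2/2}\,e^{\rho(s)}\,ds,\qquad\text{where }|\rho(s)|\le4Ls.
\]
The substitution $v=us+s^2/2$ turns this into
\[
\tau_m(z)=\int_0^\infty e^{-v}e^{\rho(s(v))}\,dv,\qquad\text{with } s(v)\le\sqrt{2v}\text{ and }u\,s(v)\le v.
\]
Hence $\tau_m(z)$ lies between the two positive, finite numbers $\int_0^\infty e^{-v\pm4L\sqrt{2v}}\,dv$. We choose $\lambda$ so that both belong to $[\lambda,1/\lambda]$. The inequality $|e^\rho-1|\le|\rho|e^{|\rho|}$ also gives
\[
u\,|\tau_m(z)-1|\le4L\int_0^\infty v\,e^{-v+4L\sqrt{2v}}\,dv\lesssim1.
\]
By~\eqref{e_stein} we have $\tau_m'=(z-m)(\tau_m-1)+\tau_mr_m$, and therefore $|\tau_m'|\lesssim1$.

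Argument for the first estimate in~\eqref{e_phi}: An integration by parts gives
\begin{align*}
\frac1{\varphi''(m)}=\int(z-m)^2p_m\,dz&=-\int(z-m)(\tau_mp_m)'\,dz\\
&=\int\tau_m\,p_m\,dz\in\Big[\lambda,\frac1\lambda\Big].\qedhere
\end{align*}
\end{proof}

\subsection{The a priori bounds}\label{s_apriori}

We use the textbook description of a reversible diffusion (see for example~\cite{BGL14}). Equation~\eqref{e_sde} has a globally Lipschitz drift and is non-degenerate on $\XN$. Its transition semigroup $(T_t)$ is the symmetric Markov semigroup associated with the Dirichlet form $\int\nabla g\cdot A\nabla g\,d\mu$ on $H^1(\mu)$, and $f_t=T_tf_0$.

\begin{proof}[Proof of Lemma~\ref{l_apriori}]
We claim that
\begin{equation}\label{e_dissipation}
\Ent(f_t)+\int_0^tI(f_s)\,ds\le\Ent(f_0).
\end{equation}
If $f_0$ is bounded above and away from zero, then so is $f_t$. In this case $\log f_t\in H^1(\mu)$ for $t>0$, and testing the evolution of $f_t$ with it gives $\frac d{dt}\Ent(f_t)=-I(f_t)$. For general $f_0$, we apply this to the normalized truncations of $f_0$ at the levels $1/n$ and $n$. They converge to $f_0$ in $L^1(\mu)$, and their entropies converge to $\Ent(f_0)$ by dominated convergence. The operators $T_t$ are contractions of $L^1(\mu)$, and both $\Ent$ and $I$ are lower semicontinuous in $L^1(\mu)$. Fatou's lemma now gives~\eqref{e_dissipation}. Since $\Ent(f_t)\ge0$, the first bound of the lemma follows.

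For the second bound, let $\gamma$ be the standard Gaussian measure on $\XN$. On $\XN$ we have $|H(x)-\frac12|x|^2|\le LN$, so $\mu\le e^{2LN}\gamma$. Moreover, $\int e^{|x|^2/4}\,d\gamma=2^{(N-1)/2}$. The entropy inequality $\int Gf\,d\mu\le\Ent(f)+\log\int e^G\,d\mu$ with $G=|x|^2/4$, combined with~\eqref{e_dissipation}, yields
\[
\frac N4\,\E|X_t|_{L^2}^2\le C_{\Ent}N+2LN+\frac{N-1}2\log2.\qedhere
\]
\end{proof}

\end{document}
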